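\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions and notation}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HC}{\operatorname{HC}}
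\newcommand{\HP}{\operatorname{HP}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ee}{\mathrm e}

\title[Deformations of graded periodic algebras]
{Symmetric deformations of graded periodic algebras\\ are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enomoto disproved the periodicity conjecture by deforming a symmetric periodic
algebra. We show that, in characteristic zero, a deformation of a positively
graded symmetric periodic algebra along which the simple modules deform is
periodic if and only if it is symmetric. It follows that a symmetric algebra
is periodic whenever its associated graded algebra is. The proof compares two
obstruction classes after reduction modulo $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed
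field $k$, with enveloping algebra $\Lambda^{\ee}$. We call $\Lambda$
\emph{$n$-periodic} if $\Omega^n_{\Lambda^{\ee}}(\Lambda)\cong\Lambda$, and
\emph{periodic} if this holds for some $n>0$. If the isomorphism is only
required after twisting by an automorphism, then $\Lambda$ is called
\emph{twisted periodic}. By \cite[Theorem~1.4]{GSS}, this weaker property
amounts to the periodicity of the simple modules. The periodicity conjecture
of Erdmann--Skowro\'nski \cite{ES} predicted that the two properties coincide.

Enomoto \cite{Enomoto} disproved the conjecture. He starts from a symmetric
periodic algebra and introduces a parameter into its relations. The simple
modules remain periodic, but the algebra does not. His counterexample is no
longer symmetric, which leaves the following question.

\begin{question}
\label{q:symmetric}
Is every symmetric twisted periodic algebra periodic? In particular, can a
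deformation destroy periodicity without destroying symmetry?
\end{question}

We treat the second question for deformations of graded algebras in
characteristic zero. A \emph{deformation} of an algebra $A$ is a
$k[[s]]$-algebra $\Lambda$, free of finite rank over $k[[s]]$, with an
isomorphism $\Lambda/s\Lambda\cong A$. A \emph{trace} on $\Lambda$ is a linear
form $t:\Lambda\to k[[s]]$ with $t(xy)=t(yx)$. The deformation is
\emph{symmetric} if it has a trace whose reduction is nondegenerate. It is
\emph{$n$-periodic} if there is an exact sequence
\[
 0\longrightarrow\Lambda\longrightarrow Q_{n-1}\longrightarrow\cdots
 \longrightarrow Q_0\longrightarrow\Lambda\longrightarrow0
\]
in which the $Q_i$ are finitely generated projective modules over
$\Lambda\otimes_{k[[s]]}\Lambda^{\mathrm{op}}$. Finally, we call it
\emph{admissible} if the character of every simple $A$-module lifts to a trace
on $\Lambda$. This is the case if the simple modules lift, as they do when the
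relations of a bound quiver are deformed inside the square of the arrow ideal.
If the Cartan matrix of $A$ is nonsingular and $k$ has characteristic zero,
then every deformation is admissible, because projective modules always lift.

\begin{theoremA}[= Theorem~\ref{thm:deformation}]
Let $k$ have characteristic zero, and let $A=\bigoplus_{i\geq0}A_i$ be an
indecomposable graded symmetric $n$-periodic algebra such that $A_0$ has finite
global dimension. For an admissible deformation $\Lambda$ of $A$, the following
are equivalent.
\begin{enumerate}
\item $\Lambda$ is symmetric.
\item $\Lambda$ is periodic.
\item $\Lambda$ is $n$-periodic.
\end{enumerate}
\end{theoremA}

The deformation need not respect the grading, and there is no restriction on
the period or on the representation type. For example, $A$ can be the trivial
extension of any indecomposable fractionally Calabi--Yau algebra of finite
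global dimension, which is periodic by \cite{CDIM}.

Every algebra $\Lambda$ is a deformation of
$\gr\Lambda=\bigoplus_i\rad^i\Lambda/\rad^{i+1}\Lambda$. If $\gr\Lambda$ is
periodic, then lifting its resolution shows that $\Lambda$ is twisted periodic.
Our second result removes the twist.

\begin{theoremB}[= Theorem~\ref{thm:graded}]
Let $k$ have characteristic zero, and let $\Lambda$ be a finite-dimensional
algebra such that $\gr\Lambda$ is $n$-periodic.
\begin{enumerate}
\item If $\Lambda$ is symmetric, then $\Lambda$ is $n$-periodic.
\item If $\Lambda$ is self-injective and its Nakayama functor has finite order,
then $\Lambda$ is periodic.
\item If $\Lambda$ is periodic and $\gr\Lambda$ is symmetric, then $\Lambda$ is
symmetric.
\end{enumerate}
\end{theoremB}

These results fall short of a full answer to Question~\ref{q:symmetric}. They
take the periodicity of a graded algebra as input. In particular, they do not
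decide whether twisted fractionally Calabi--Yau algebras of finite global
dimension are fractionally Calabi--Yau \cite{HI,CDIM}.

The proof rests on one formula. At each order in $s$, there is an obstruction
$u\xi$ to lifting the periodicity class $u\in\HH^n(A)$, and an obstruction
$\kappa$ to lifting a nondegenerate homogeneous trace $t$. If $u$ has degree
$-a$, we show that their components of weight $w$ satisfy
\[
 a\,\kappa_w=w\,(\xi t)_w .
\]
To see this, we consider the obstruction $u^j(j\xi t+\kappa)$ to lifting
$u^jt$, and reduce modulo a large prime $p$. The Gauss--Manin connection kills
this obstruction in periodic cyclic cohomology. In large weights divisible by
$p$, the Hodge-to-de Rham spectral sequence degenerates, so there the
obstruction itself vanishes. The formula follows by choosing $j$ with
$p\mid ja+w$.

\begin{remark}
Earlier positive results on the conjecture include those for algebras of finite
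representation type \cite{Dugas}, for blocks of group algebras \cite{ES}, and
for trivial extensions of algebras with finite outer automorphism group
\cite{CDIM}. A precursor of Theorem~B is the periodicity of deformed
preprojective algebras \cite{BES}.

Our degeneration argument adapts Mathew's proof \cite{Mathew} of Kaledin's
theorem \cite{Kaledin}, which goes back to Deligne--Illusie \cite{DI}. That
theorem concerns smooth algebras, and periodic algebras are not smooth. We
therefore work with coefficients in a perfect bimodule, as in the work of
Lipshitz--Treumann \cite{LT} and Lawson \cite{Lawson}. Using degeneration to
kill obstructions is the idea behind the Bogomolov--Tian--Todorov theorem; see
\cite{KKP} for the noncommutative setting.
\end{remark}

\begin{organization}
Section~\ref{sec:weights} collects the facts on gradings and cochains that we
need. Section~\ref{sec:degeneration} proves degeneration in characteristic $p$,
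and Section~\ref{sec:obstructions} derives the formula above from it.
Section~\ref{sec:periodicity} contains the proofs of Theorems~A and~B.
\end{organization}

\begin{conventions}
From now on, $k$ is algebraically closed of characteristic zero. We write $M^*$
for the linear dual of $M$, and $M(-d)$ for a graded object $M$ with all degrees
raised by $d$. Deformations over $F[s]/(s^r)$, for a field $F$, are defined as
over $k[[s]]$. We identify the underlying module of such a deformation of $A$
with $A[s]/(s^r)$ in such a way that the unit is $1\in A$.
\end{conventions}

\section{Gradings and Hochschild cochains}
\label{sec:weights}

We first locate the socle of a graded algebra.

\begin{lemma}
\label{lem:socle}
Let $A=A_0\oplus\cdots\oplus A_g$ be an indecomposable graded weakly symmetric
$k$-algebra with $A_g\ne0$. Then every minimal right ideal lies in $A_g$. In
particular, whether a linear form on $A$ is nondegenerate depends only on its
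restriction to $A_g$.
\end{lemma}

\begin{proof}
Choose a complete set of orthogonal primitive idempotents $e_i\in A_0$. Then
$e_iA\cong(Ae_i)^*(-g_i)$, where $g_i$ is both the degree of the socle and the
top degree of $e_iA$. The Hilbert polynomials $h_{ij}$ of the spaces $e_iAe_j$
therefore satisfy
\[
 h_{ij}(x)=x^{g_i}h_{ji}(x^{-1})=x^{g_i-g_j}h_{ij}(x).
\]
Since $A$ is indecomposable, all $g_i$ equal $g$. A form is nondegenerate
exactly when its kernel contains no minimal right ideal.
\end{proof}

In the rest of the paper, except in Theorem~\ref{thm:graded}, we fix an algebra
$A$ as in Theorem~A and denote its top degree by $g$.

\begin{lemma}
\label{lem:graded-period}
We have $g>0$. There are an integer $a>0$ and an exact sequence of graded
bimodules
\begin{equation}
 0\longrightarrow A(-a)\longrightarrow P_{n-1}\longrightarrow\cdots
 \longrightarrow P_0\longrightarrow A\longrightarrow0
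 \label{eq:resolution}
\end{equation}
with finitely generated projective $P_i$.
\end{lemma}

\begin{proof}
Take a minimal graded projective bimodule resolution of $A$. Its $n$th syzygy is
isomorphic to the indecomposable bimodule $A$, so it is a shift $A(-a)$ by
\cite[Theorem~4.1]{GG}. Clearly $a\geq0$. The degree zero part of the resolution
is a minimal projective bimodule resolution of $A_0$. It is finite, because
$A_0$ has finite global dimension. This excludes $a=0$, and hence also $g=0$.
\end{proof}

Let $u\in\HH^n(A)$ be the class of \eqref{eq:resolution}. For every bimodule
$M$, dimension shifting shows that multiplication
\begin{equation}
 u:\HH^m(A,M)\longrightarrow\HH^{m+n}(A,M)
 \label{eq:u}
\end{equation}
is bijective for $m\geq1$. For $m=0$ it is surjective, and the maps $A\to M$ in
its kernel factor through a projective bimodule. In particular $u^2\ne0$, so $n$
is even by graded commutativity.

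We next fix notation for cochains. Let $\Gamma$ be an algebra over a commutative
ring $R$, with a finite basis containing $1$. Put
\[
 C^m(\Gamma)=\Hom_R\bigl(\Gamma\otimes(\Gamma/R)^{\otimes m},R\bigr).
\]
This carries the Hochschild differential $b$, of degree $1$, and Connes'
operator $B$, of degree $-1$. The cohomology of $b$ is
\[
 H^m(\Gamma)=\HH^m(\Gamma,\Gamma^*).
\]
It is a module over $\HH^*(\Gamma)$ by the cup product, and $H^0(\Gamma)$ is the
module of traces. The cyclic cohomology $\HC^*(\Gamma)$ is the cohomology of
$C^*(\Gamma)[v]$, where $v$ has degree $2$, for the differential $D=b+vB$.
Setting $v=0$ gives the exact sequence
\begin{equation}
 \cdots\longrightarrow\HC^{m-2}(\Gamma)\xrightarrow{\ v\ }\HC^m(\Gamma)
 \longrightarrow H^m(\Gamma)\longrightarrow\HC^{m-1}(\Gamma)
 \xrightarrow{\ v\ }\cdots .
 \label{eq:connes}
\end{equation}

We use the Cartan homotopy formula \cite{Getzler}, an identity with integer
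coefficients; see also \cite[Section~3]{PVV}. For a normalized Hochschild
cocycle $\gamma$ of degree $1$ or $2$ with values in $\Gamma$, it provides an
$R[v]$-linear operator $I_\gamma$ on $C^*(\Gamma)[v]$, of the same degree as
$\gamma$, whose graded commutator with $D$ is
\begin{equation}
 [D,I_\gamma]=vL_\gamma .
 \label{eq:cartan}
\end{equation}
For a derivation $\gamma$, the operator $L_\gamma$ is dual to the action of
$\gamma$ on tensors. For a $2$-cocycle $\gamma$, it is obtained from $b$ by
replacing the multiplication with $\gamma$.

If $\Gamma$ is graded, a cochain has \emph{weight} $w$ if it vanishes on
homogeneous tensors of total degree different from $w$. A subscript $w$ denotes
the component of weight $w$. On $H^*(A)$, multiplication by $u$ raises weights
by $a$, and multiplication by a central element of degree $d$ lowers them by
$d$. Let $W$ be the operator on $H^1(A)$ that multiplies $H^1(A)_w$ by $w$.

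\begin{lemma}
\label{lem:weight-zero}
The space $H^0(A)_0$ is spanned by the characters of the simple modules, and $W$
is invertible.
\end{lemma}

\begin{proof}
We have $H^m(A)_0=\HH_m(A_0)^*$. Since $A_0$ has finite global dimension,
$\HH_*(A_0)\cong\HH_*(A_0/\rad A_0)$ by \cite[Section~2.5]{Keller}. This gives
the first assertion and $H^1(A)_0=0$.
\end{proof}

Finally, let $\Gamma$ be a deformation over $F[s]/(s^{r+1})$ of an algebra
$\Gamma_1$, and put $\Gamma_i=\Gamma/s^i\Gamma$. For $1\leq i\leq r$, the
connecting map
\[
 \delta_i:H^m(\Gamma_i)\longrightarrow H^{m+1}(\Gamma_1)
\]
is the obstruction to lifting a class to $\Gamma_{i+1}$. We use the same
notation for $\HH^*$. These maps satisfy the Leibniz rule for cup products.

\begin{lemma}
\label{lem:lifting}
Suppose that $H^m(\Gamma_r)\to H^m(\Gamma_1)$ is surjective. Then $\delta_i$
vanishes on $H^m(\Gamma_i)$ for $i<r$, and for $x\in H^m(\Gamma_r)$ the class
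$\delta_r(x)$ depends only on the image of $x$ in $H^m(\Gamma_1)$.
\end{lemma}

\begin{proof}
For $i\geq2$, the kernel of $H^m(\Gamma_i)\to H^m(\Gamma_1)$ consists of the
classes $sy$ with $y\in H^m(\Gamma_{i-1})$, and $\delta_i(sy)=\delta_{i-1}(y)$.
Every class in $H^m(\Gamma_i)$ is the sum of an element of this kernel and a
class coming from $\Gamma_r$. Both assertions follow by induction on $i$.
\end{proof}

\section{Degeneration in characteristic \texorpdfstring{$p$}{p}}
\label{sec:degeneration}

We study the cyclic cohomology of a reduction of $A$. Put $c=(n+1)g$, and let
$p$ be a prime such that
\begin{equation}
 p\equiv1\pmod a,\qquad p>n(c+1).
 \label{eq:prime}
\end{equation}
Throughout this section, $\widetilde A$ is a $\ZZ_p$-algebra which is free of
finite rank and graded in degrees $0,\ldots,g$. We assume that it has an exact
sequence of the form \eqref{eq:resolution}, and that
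$\bar A=\widetilde A/p\widetilde A$ is symmetric. The sequence remains exact
modulo $p$, and we again write $u$ for its class. The statements about
\eqref{eq:u} hold for $\bar A$. We abbreviate $H^m=H^m(\bar A)$ and
$\HC^m=\HC^m(\bar A)$.

\begin{lemma}
\label{lem:weights}
\begin{enumerate}
\item For each $w$, the degrees $m$ with $H^m_w\ne0$ lie in an interval of
length less than $p$.
\item For $w>c$, the total dimension of $H^*_w$ depends only on $w$ modulo $a$.
\item For $w>0$ and $m,j\geq0$, the map $u^j:H^m_w\to H^{m+jn}_{w+ja}$ is
bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\leq n$, the weights of $C^m(\bar A)$ lie in $[0,c]$. By \eqref{eq:u}, the
weights of $H^{jn+m}$ then lie in $[ja,ja+c]$. Thus $H^*_w$ is concentrated in
an interval of length at most $n(c+1)$, which proves (1).

For (3), it suffices to show that a bimodule map $\bar A\to\bar A^*$ which
factors through a projective bimodule defines a trace of weight zero. Let
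$(x_i)$ and $(y_i)$ be dual bases for a nondegenerate trace $\tau$. Projective
bimodules are injective, so the map factors through the embedding
$\bar A\to\bar A\otimes\bar A$ given by $1\mapsto\sum_ix_i\otimes y_i$. The
corresponding trace therefore has the form $z\mapsto\sum_i\tau(y_izx_ih)$ for
some $h\in\bar A$. This sum is the trace of the linear map $x\mapsto zxh$, which
is nilpotent when $z$ has positive degree.

If $w>c$, then $H^m_{w+a}=0$ for $m<n$. Hence (2) follows from (3).
\end{proof}

We use the following facts about topological Hochschild homology.

\begin{enumerate}[label={\upshape(T\arabic*)}]
\item We have $\pi_*\THH(\Fp)=\Fp[\sigma]$ with $\sigma$ of degree $2$. For
$i>0$, we have $\pi_{2i-1}\THH(\ZZ)=\ZZ/i$ and $\pi_{2i}\THH(\ZZ)=0$
\cite{Bokstedt}. For an algebra $\Gamma$ over a commutative ring $R$, the
Hochschild complex is $\HH(\Gamma/R)\simeq\THH(\Gamma)\otimes_{\THH(R)}R$.
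\item For a ring $\Gamma$ and a complex of bimodules $M$, the cyclic group $C_p$
acts on $\THH(\Gamma;M^{\otimes p})$, where the derived tensor power is taken
over $\Gamma$. There is a map to the Tate construction
\[
 \varphi:\THH(\Gamma;M)\longrightarrow\THH(\Gamma;M^{\otimes p})^{tC_p},
\]
natural in the pair $(\Gamma,M)$ \cite[Theorem~D]{KMN}. For $M=\Gamma$, these
are the restriction of the circle action and the cyclotomic Frobenius. For
$\Gamma=M=\Fp$, the map $\varphi$ is bijective on $\pi_i$ for $i\geq0$
\cite[Section~IV.4]{NS}.
\item For every $\THH(\Fp)$-module $X$ in spectra with circle action, there is
an equivalence $X^{tC_p}\simeq(X\otimes_{\THH(\Fp)}\Fp)^{tS^1}$
\cite[Section~2.3]{Mathew}.
\end{enumerate}
When $\Gamma$ and $M$ are graded, the cyclic bar constructions defining these
spectra split by total degree, compatibly with the group actions and the module
structures. We again denote the summands by a subscript.

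\begin{proposition}
\label{prop:degeneration}
Let $w$ be an integer.
\begin{enumerate}
\item If $p\nmid w$, then $v$ acts as zero on $\HC^*_w$, and $\HC^*_w\to H^*_w$
is injective.
\item If $w>c$, then $v$ acts injectively on $\HC^*_{pw}$, and
$\HC^*_{pw}\to H^*_{pw}$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply \eqref{eq:cartan} to the derivation $x\mapsto(\deg x)x$ and use
\eqref{eq:connes}. We prove (2) in three steps, by computing the high homotopy
groups of $\THH(\bar A)_w$ in two ways.

\medskip
\noindent\textbf{Step 1: The Frobenius map.}
For a graded $\Fp$-algebra $\Gamma$ and a complex $M$ of graded
$\Gamma^{\ee}$-modules, composing $\varphi$ with an inclusion and a projection
gives
\[
 \varphi_w:\THH(\Gamma;M)_w\longrightarrow
 \bigl(\THH(\Gamma;M^{\otimes p})_{pw}\bigr)^{tC_p}.
\]
Both sides are exact functors of $M$. For the right side, this is the argument
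of \cite[Proposition~III.1.1]{NS}. A cofibre sequence $M'\to M\to M''$ gives a
finite equivariant filtration of $\THH(\Gamma;M^{\otimes p})$. Its outer
subquotients are the corresponding spectra for $M'$ and $M''$. The others are
induced from the trivial group, so their Tate constructions vanish.

Call $M$ \emph{good} if $\varphi_w$ is bijective on $\pi_i$ for all large $i$.
The good complexes form a thick subcategory. For $\Gamma=\Fp$, the module
$\Fp(-d)$ is good: this is (T2) if $d=w$, and both sides vanish otherwise. Hence
every finite-dimensional graded vector space is good over $\Fp$.

Now let $\Gamma=\bar A$. For a right $\bar A$-module $N$, cyclic invariance
shows that $x\mapsto1\otimes x$ induces an equivalence
$\THH(\Fp;N)\simeq\THH(\bar A;\bar A\otimes_{\Fp}N)$. Apply this to
$N=\bar A(-d)$ and to its $p$th tensor power over $\Fp$. We find that the map of
pairs
\[
 \bigl(\Fp,\bar A(-d)\bigr)\longrightarrow
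 \bigl(\bar A,(\bar A\otimes_{\Fp}\bar A)(-d)\bigr),\qquad x\longmapsto1\otimes x,
\]
induces equivalences on the source and on the target of $\varphi_w$. Thus the
free graded bimodules of rank one are good, and so are all perfect complexes of
graded bimodules.

Splicing $l$ copies of \eqref{eq:resolution} gives a cofibre sequence
$Q\to\bar A\to\bar A(-la)[ln]$ with $Q$ perfect. If $la>w$, then both sides of
$\varphi_w$ vanish for the third term, since $\bar A$ is nonnegatively graded.
Hence $\bar A$ is good. By (T3), we obtain an isomorphism with periodic cyclic
homology
\begin{equation}
 \pi_i\THH(\bar A)_w\cong\HP_i(\bar A)_{pw}
 :=\pi_i\bigl(\HH(\bar A/\Fp)_{pw}\bigr)^{tS^1}\qquad(i\gg0).
 \label{eq:cartier}
\end{equation}

\medskip
\noindent\textbf{Step 2: Freeness over $\Fp[\sigma]$.}
Put $Y=\HH(\bar A/\Fp)_w$. This is the cofibre of $\sigma$ on $\THH(\bar A)_w$,
and $\pi_*Y$ is dual to $H^*_w$. We claim that $\pi_*\THH(\bar A)_w\to\pi_*Y$ is
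surjective. We may assume that $Y\ne0$. Let $m$ be minimal with $\pi_mY\ne0$.

Let $X$ be the cofibre of $p$ on $\THH(\widetilde A)_w$. This is a connective
$p$-local $\THH(\ZZ)$-module. Since $\widetilde A$ is flat over $\ZZ$, we have
$X\otimes_{\THH(\ZZ)}\ZZ\simeq Y$. This base change preserves the lowest nonzero
homotopy group, so $\pi_iX=0$ for $i<m$. By (T1), the fibre of
$\THH(\ZZ)\to\ZZ$ has no $p$-local homotopy below degree $2p-1$. Therefore
$\pi_iX\to\pi_iY$ is surjective for $i\leq m+2p-1$, and hence for all $i$ by
Lemma~\ref{lem:weights}(1).

The unit of $\THH(\Fp)$ extends over the Moore spectrum $\mathbb S/p$. Using the
$\THH(\Fp)$-module structure, we can thus factor $X\to Y$ as
\[
 \THH(\widetilde A)_w\otimes\mathbb S/p\longrightarrow
 \THH(\bar A)_w\otimes\THH(\Fp)\longrightarrow\THH(\bar A)_w\longrightarrow Y.
\]
This proves the claim. It follows that $\sigma$ acts injectively on
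$\pi_*\THH(\bar A)_w$, which is therefore a free $\Fp[\sigma]$-module of rank
$\dim H^*_w$.

\medskip
\noindent\textbf{Step 3: Counting dimensions.}
We have $pw\equiv w\pmod a$. Hence \eqref{eq:cartier}, Step~2 and
Lemma~\ref{lem:weights}(2) give
\[
 \dim\HP_0(\bar A)_{pw}+\dim\HP_1(\bar A)_{pw}=\dim H^*_w=\dim H^*_{pw}.
\]
By \eqref{eq:connes}, the graded $\Fp[v]$-module $\HC^*_{pw}$ is finitely
generated. Its rank is the left side of this equation, because
$\HP_*(\bar A)_{pw}$ is dual to $\HC^*_{pw}[v^{-1}]$. Again by
\eqref{eq:connes}, the right side is the rank plus twice the dimension of the
kernel of $v$. So this kernel is zero, and (2) follows.
\end{proof}

The next lemma lifts the classes we need to cyclic cohomology.

\begin{lemma}
\label{lem:cyclic}
Let $t$ be a trace on $\bar A$ of weight $e$, where $0<e\leq g$. If $ja>pc$,
then $u^jt$ lies in the image of $\HC^{jn}_{ja+e}\to H^{jn}_{ja+e}$.
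\end{lemma}

\begin{proof}
If $p\mid ja+e$, apply Proposition~\ref{prop:degeneration}(2). In any weight $w$
prime to $p$, the sequence \eqref{eq:connes} breaks into short exact sequences
$0\to\HC^m_w\to H^m_w\to\HC^{m-1}_w\to0$, whose terms vanish for large $m$. Thus
\[
 \dim\HC^{m-1}_w=\sum_{i\geq0}(-1)^i\dim H^{m+i}_w .
\]
If $p\nmid ja+e$, this applies to both $w=ja+e$ and $w=e$, since $0<e<p$.
Lemma~\ref{lem:weights}(3) now gives
$\dim\HC^{jn-1}_{ja+e}=\dim\HC^{-1}_e=0$, and the assertion follows from
\eqref{eq:connes}.
\end{proof}

\section{Comparison of the two obstructions}
\label{sec:obstructions}

We first show that obstructions in cyclic cohomology are killed by a power of
$v$. This is an application of Getzler's Gauss--Manin connection
\cite{Getzler}.

\begin{lemma}
\label{lem:gauss-manin}
Let $\Gamma$ be a deformation of $\bar A$ over $\Fp[s]/(s^{i+1})$, where
$1\leq i<p$. Suppose that $Dy=s^io$ with $y\in C^*(\Gamma)[v]$ and
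$o\in C^*(\bar A)[v]$. Then the class of $o$ in $\HC^*(\bar A)$ is killed by
$v^i$.
\end{lemma}

\begin{proof}
The derivative $\partial=d/ds$ takes expressions modulo $s^{l+1}$ to expressions
modulo $s^l$. Applying it to the multiplication of $\Gamma$ gives a normalized
$2$-cocycle $\gamma$ of $\Gamma_i$. Since $B$ does not depend on $s$, we have
$\partial D-D\partial=L_\gamma$. By \eqref{eq:cartan}, the operator
\[
 \nabla=v\partial+I_\gamma:C^*(\Gamma_{l+1})[v]\longrightarrow C^*(\Gamma_l)[v]
 \qquad(1\leq l\leq i)
\]
commutes with $D$. Hence $D(\nabla^iy)=\nabla^i(s^io)=i!\,v^io$ in
$C^*(\bar A)[v]$, and $i!$ is invertible.
\end{proof}

We now return to the algebra $A$ in characteristic zero. For a trace $t$ on $A$,
let $t_+=t-t_0$ be the sum of its components of positive weight.

\begin{proposition}
\label{prop:formula}
Let $\Gamma$ be a deformation of $A$ over $k[s]/(s^{r+1})$, where $r\geq1$.
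Suppose that $u$ lifts to $\hat u\in\HH^n(\Gamma_r)$, and that every trace $t$
on $A$ lifts to a trace $\hat t$ on $\Gamma_r$. Define $\xi\in\HH^1(A)$ and
$\kappa(t)\in H^1(A)$ by
\[
 \delta_r(\hat u)=u\xi,\qquad\delta_r(\hat t)=\kappa(t).
\]
Then $a\,\kappa(t)=W(\xi t)$ for every trace $t$ with $t=t_+$.
\end{proposition}

\begin{proof}
The class $\xi$ is well defined by \eqref{eq:u}, and $\kappa(t)$ is independent
of $\hat t$ by Lemma~\ref{lem:lifting}. We first pass to characteristic $p$, and
then prove the formula there.

\medskip
\noindent\textbf{Step 1: Reduction modulo $p$.}
Suppose that the formula fails for $t$. Choose cocycles representing all the
classes involved. The cocycle representing $a\kappa(t)-W(\xi t)$ then takes a
nonzero value $\theta$ on some Hochschild $1$-cycle.

Choose a finitely generated subring $S\subset k$ which contains $\theta^{-1}$
and a primitive $a$th root of unity, and over which the following finite data
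are defined: the graded algebra $A$ with a homogeneous basis containing $1$; a
nondegenerate trace with dual bases; the exact sequence \eqref{eq:resolution}
and a chain map identifying its class with $u$; the algebra $\Gamma$; a basis of
$H^0(A)$ and lifts of it to $\Gamma_r$; the chosen cycle and cocycles, and
cochains exhibiting the two equations in the statement. After localizing $S$, we
may assume that $A_S/[A_S,A_S]$ is free and that the chosen traces form a basis
of its dual. They then span the traces after any base change.

By Cassels' theorem \cite{Cassels}, a finitely generated domain of
characteristic zero embeds in $\ZZ_p$ for infinitely many primes $p$. Choose an
embedding of $S$ with $p>\max\{r,n(c+1)\}$. The root of unity forces
$a\mid p-1$, so \eqref{eq:prime} holds, and Section~\ref{sec:degeneration}
applies to $\widetilde A=A_S\otimes_S\ZZ_p$. Modulo $p$, we obtain a deformation
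of $\bar A$ which satisfies the hypotheses of the proposition. The formula still
fails, because $\theta$ is a unit. We keep the same notation for the reduced
data, and reach a contradiction by proving the formula for them.

\medskip
\noindent\textbf{Step 2: Lifting a cyclic cocycle.}
Fix a weight $w\geq0$. Choose $j\geq1$ such that
\[
 p\mid ja+w,\qquad ja-2gr>pc .
\]
Every class in $H^{jn}(\bar A)=u^jH^0(\bar A)$ lifts to $\Gamma_r$, so
Lemma~\ref{lem:lifting} applies in degree $jn$. Write the differential of
$C^*(\Gamma)[v]$ as $D=D_0+sb_1+\cdots+s^rb_r$. Since $\bar A$ is concentrated
in degrees $0,\ldots,g$, each $b_l$ changes weights by at most $2g$.

We construct $y_0,\ldots,y_{r-1}\in C^*(\bar A)[v]$ of degree $jn$ such that
$y_l$ has weights at least $ja-2gl$ and $\sum_ls^ly_l$ is a cocycle modulo
$s^r$. By Lemma~\ref{lem:cyclic}, applied to the components of $t$, we can take
for $y_0$ a $D_0$-cocycle that lifts $u^jt$. Suppose that $y_0,\ldots,y_{i-1}$
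have been found, where $1\leq i\leq r$. Then
\[
 D(y_0+\cdots+s^{i-1}y_{i-1})\equiv s^io_i\pmod{s^{i+1}},\qquad
 o_i=\sum_{l=1}^ib_ly_{i-l}.
\]
The weights of $o_i$ are at least $ja-2gi>pc$, and its class in $\HC^{jn+1}$ is
killed by $v^i$ by Lemma~\ref{lem:gauss-manin}. Hence
Proposition~\ref{prop:degeneration}(2) shows that
\begin{equation}
 \text{the class of $o_i$ vanishes in every weight divisible by $p$.}
 \label{eq:vanishing}
\end{equation}
The image of this class in $H^{jn+1}$ is the value of $\delta_i$ on a lift of
$u^jt$. If $i<r$, it is zero by Lemma~\ref{lem:lifting}. Then
Proposition~\ref{prop:degeneration}(1) shows that the class of $o_i$ also
vanishes in the weights prime to $p$. So $o_i=-D_0y_i$ for some $y_i$ of weights
at least $ja-2gi$, and the construction continues.

\medskip
\noindent\textbf{Step 3: The last obstruction.}
By Lemma~\ref{lem:lifting} and the Leibniz rule, the image of $o_r$ in
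$H^{jn+1}$ is
\[
 \delta_r(\hat u^j\hat t\,)=u^j\bigl(j\,\xi t+\kappa(t)\bigr).
\]
Its component of weight $ja+w$ is zero by \eqref{eq:vanishing}. Since $u^j$ is
injective on $H^1$, we get $j(\xi t)_w+\kappa(t)_w=0$. Multiplying by $a$ and
using $ja\equiv-w\pmod p$ gives $a\kappa(t)_w=w(\xi t)_w$. This holds for every
$w$, which is the required contradiction.
\end{proof}

\section{Periodicity of deformations}
\label{sec:periodicity}

We now deduce the theorems stated in the introduction.

\begin{theorem}
\label{thm:deformation}
Let $A=\bigoplus_{i\geq0}A_i$ be an indecomposable graded symmetric $n$-periodic
$k$-algebra such that $A_0$ has finite global dimension. For an admissible
deformation $\Lambda$ of $A$, the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is symmetric.
\item $\Lambda$ is periodic.
\item $\Lambda$ is $n$-periodic.
\end{enumerate}
If they hold, then every trace on $A$ lifts to $\Lambda$.
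\end{theorem}

\begin{proof}
Clearly (3) implies (2). We show that each of (1) and (2) forces $u$ and all
traces to lift to $\Lambda_r=\Lambda/s^r\Lambda$ for every $r$, and that this in
turn gives (1) and (3).

Suppose that $u$ and all traces lift to $\Lambda_r$, as they do for $r=1$.
Define $\xi$ and $\kappa$ as in Proposition~\ref{prop:formula}, for
$\Gamma=\Lambda_{r+1}$. By admissibility and Lemma~\ref{lem:weight-zero}, the
map $\kappa$ vanishes on traces of weight zero. Hence
\begin{equation}
 a\,\kappa(t)=W(\xi t_+)\qquad\text{for every trace $t$ on $A$.}
 \label{eq:formula}
\end{equation}
To continue the induction, it is therefore enough to prove that $\xi=0$. Note
that multiplication by a nondegenerate trace is an isomorphism
$\HH^1(A)\to H^1(A)$.

\medskip
\noindent\textbf{Step 1: The case where $\Lambda$ is symmetric.}
Some nondegenerate trace $t$ lifts to $\Lambda$, so $\kappa(t)=0$. Since $W$ is
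invertible, \eqref{eq:formula} gives $\xi t_+=0$. The trace $t_+$ is
nondegenerate by Lemma~\ref{lem:socle}, because $g>0$. Thus $\xi=0$.

\medskip
\noindent\textbf{Step 2: The case where $\Lambda$ is periodic.}
After splicing, we may assume that $\Lambda$ is $ln$-periodic for some $l\geq1$.
Let $\eta\in\HH^{ln}(\Lambda)$ be the class of the corresponding sequence. Both
$u^l$ and the reduction of $\eta$ generate $\HH^{ln}(A)$ as a module over the
centre of $A$, which is a local ring. So $\eta$ reduces to $zu^l$ for a central
unit $z=z_0+\cdots+z_g$, where $z_d\in A_d$.

By Lemma~\ref{lem:socle}, there is a nondegenerate trace $t$ of weight $g$. The
classes $\eta\hat t$ and $\hat u^l\,\widehat{zt}$ both lift $u^lzt$ to
$\Lambda_r$, so they have the same image under $\delta_r$ by
Lemma~\ref{lem:lifting}. Since $\delta_r(\eta)=0$, cancelling $u^l$ gives
\[
 z\,\kappa(t)=l\,z\xi t+\kappa(zt).
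\]
We have $(zt)_+=(z-z_g)t$. By \eqref{eq:formula}, the class $\xi t$ therefore
lies in the kernel of the operator
\[
 x\longmapsto al\,zx+W\bigl((z-z_g)x\bigr)-zW(x)
\]
on $H^1(A)$. This operator does not raise weights, and its weight-preserving
part is multiplication by the unit $alz_0$. Hence it is invertible, and $\xi=0$.

\medskip
\noindent\textbf{Step 3: Passing to the limit.}
For a fixed cocycle of $A$ whose class lifts to every $\Lambda_r$, the cocycles
of the $\Lambda_r$ that reduce to it form an inverse system of nonempty
finite-dimensional affine spaces. Such a system has a nonempty limit. Thus $u$
and all traces lift to $\Lambda$. In particular, (1) holds.

Lift the projective covers in \eqref{eq:resolution} successively to $\Lambda$.
The resulting $n$th syzygy $K$ is free over $k[[s]]$, and $K/sK\cong A$. A lift
of $u$ is represented by a bimodule map $K\to\Lambda$. Its reduction differs
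from the identity of $A$ by a map factoring through a projective bimodule. Since
the bimodule $A$ is indecomposable and not projective, the reduction is
invertible. By Nakayama's lemma $K\cong\Lambda$, which proves (3).
\end{proof}

The theorem also determines when $A$ has a nonperiodic admissible deformation.

\begin{corollary}
\label{cor:criterion}
Let $\tau$ be a nondegenerate trace on $A$ of weight $g$. Every admissible
deformation of $A$ is periodic if and only if every derivation $\zeta$ of $A$
with $\tau\circ\zeta=0$ is inner.
\end{corollary}

\begin{proof}
The $1$-cocycles in $C^*(A)$ are the forms $(x,y)\mapsto\tau(x\zeta(y))$ for
derivations $\zeta$, and the coboundaries correspond to the inner derivations.
The obstruction to extending a trace from $\Lambda_r$ to $\Lambda_{r+1}$ is an
antisymmetric cocycle. It vanishes on the pairs $(1,y)$, so its derivation
satisfies $\tau\circ\zeta=0$. If all such derivations are inner, then every
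deformation is symmetric, and Theorem~\ref{thm:deformation} applies.

Otherwise, there is an outer derivation $\zeta$ with $\tau\circ\zeta=0$, which
we may take to be homogeneous of some degree $d$. Following \cite{CGG}, define
\[
 x*y=\sum_{i\geq0}\frac{s^i}{i!}\,m(m+d)\cdots\bigl(m+(i-1)d\bigr)\,x\zeta^i(y)
 \qquad(x\in A_m,\ y\in A).
\]
This product on $A[[s]]$ is associative by Vandermonde's identity. It has
$A_0[[s]]$ as a quotient, so the deformation is admissible. For homogeneous $x$
and $y$, the coefficient of $s$ in $\tau(x*y-y*x)$ is
$(\deg x+\deg y)\,\tau(x\zeta(y))$. This cocycle is not a coboundary, since
$\zeta$ is outer and $W$ is invertible. Hence $\tau$ does not lift, and the
deformation is not periodic by Theorem~\ref{thm:deformation}.
\end{proof}

Finally, we apply Theorem~\ref{thm:deformation} to the radical filtration.

\begin{theorem}
\label{thm:graded}
Let $\Lambda$ be a finite-dimensional $k$-algebra such that $\gr\Lambda$ is
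$n$-periodic.
\begin{enumerate}
\item If $\Lambda$ is symmetric, then $\Lambda$ is $n$-periodic.
\item If $\Lambda$ is self-injective and its Nakayama functor has finite order,
then $\Lambda$ is periodic.
\item If $\Lambda$ is periodic and $\gr\Lambda$ is symmetric, then $\Lambda$ is
symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\Lambda$ is basic and indecomposable. Then $A=\gr\Lambda$ is
indecomposable and not semisimple, and it is self-injective by
\cite[Lemma~1.5]{GSS}. Let $g$ be its top degree. Splitting the radical
filtration, identify $\Lambda$ with $A$ as a vector space, preserving the unit.
The product of $\Lambda$ is then $\sum_{l\geq0}\mu_l$, where $\mu_l$ raises
degrees by $l$. The product $\sum_ls^l\mu_l$ defines the Rees deformation
$\mathcal R$ of $A$. It has $A_0[[s]]$ as a quotient, so it is admissible.
Multiplying $A_i$ by $s^{-i}$ gives an isomorphism
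\begin{equation}
 \mathcal R[s^{-1}]\cong\Lambda\otimes_kk((s)).
 \label{eq:generic}
\end{equation}

(1) For a primitive idempotent $e$, the top degree part of $eA$ is the last
nonzero radical power of $e\Lambda$. This is the socle of $e\Lambda$, which is
isomorphic to its top. So $A$ is weakly symmetric. By Lemma~\ref{lem:socle},
every minimal right ideal of $A$ lies in $A_g=\rad^g\Lambda$, and it is
therefore also a right ideal of $\Lambda$.

Let $\tau$ be a nondegenerate trace on $\Lambda$. Sending $x\in A_i$ to
$s^{g-i}\tau(x)$ defines a trace on $\mathcal R$. Its reduction agrees with
$\tau$ on $A_g$, so it is nondegenerate. By Theorem~\ref{thm:deformation}, the
deformation $\mathcal R$ is $n$-periodic. By \eqref{eq:generic}, the bimodules
$\Omega^n_{\Lambda^{\ee}}(\Lambda)$ and $\Lambda$ become stably isomorphic over
$k((s))$. Neither has a projective summand, so the Noether--Deuring theorem
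shows that they are isomorphic.

(2) Let $\nu$ be a Nakayama automorphism. The identity component of the Zariski
closure of $\langle\nu\rangle$ is a divisible abelian group of inner
automorphisms. Multiplying $\nu$ by an element of it, we may assume that
$G=\langle\nu\rangle$ is finite. Let $\lambda$ be a nondegenerate form with
$\lambda(xy)=\lambda(y\nu(x))$. Applying $\lambda$ to the coefficient of $\nu$
defines a nondegenerate trace on the skew group algebra $\Lambda*G$. Moreover,
$\gr(\Lambda*G)=A*G$.

A self-injective algebra $\Gamma$ with an action of $G$ and no semisimple block
is periodic if and only if $\Gamma*G$ is; compare \cite{Dugas}. Indeed,
induction and restriction of bimodules are exact and preserve projectives. The
bimodule $\Gamma$ is a summand of the restriction of $\Gamma*G$, and $\Gamma*G$
is a summand of the bimodule induced from $\Gamma$, since $|G|$ is invertible.
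The equivalence now follows from the Krull--Schmidt theorem in the stable
categories. Thus $A*G$ is periodic, $\Lambda*G$ is periodic by (1), and hence so
is $\Lambda$.

(3) Choose $l$ such that $\Lambda$ is $ln$-periodic. Lift the minimal graded
bimodule resolution of $A$ step by step to a filtered projective bimodule
resolution of $\Lambda$. Its $ln$th syzygy $K$ satisfies $\gr K\cong A(-la)$.
Since $K$ has $\Lambda$ as a summand, comparing dimensions gives an isomorphism
$f:\Lambda\to K$.

The top quotient of the filtration of $K$ is $A_0$. It is generated by the image
of $f(1)$, which is therefore a unit. Hence $f$, a filtered map of degree $la$,
induces an isomorphism on associated graded objects. Applying the Rees
construction to the resolution shows that $\mathcal R$ is periodic. By
Theorem~\ref{thm:deformation}, it is symmetric. Then \eqref{eq:generic} and the
Noether--Deuring theorem give $\Lambda\cong\Lambda^*$ as bimodules.
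\end{proof}

\begin{thebibliography}{CDIM}

\bibitem[BES]{BES}
J.~Bia{\l}kowski, K.~Erdmann, A.~Skowro\'nski,
\emph{Deformed preprojective algebras of generalized Dynkin type},
Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem[B\"o]{Bokstedt}
M.~B\"okstedt,
\emph{The topological Hochschild homology of $\ZZ$ and $\ZZ/p$},
preprint, Universit\"at Bielefeld, 1985.

\bibitem[Ca]{Cassels}
J.~W.~S. Cassels,
\emph{An embedding theorem for fields},
Bull. Austral. Math. Soc. \textbf{14} (1976).

\bibitem[CDIM]{CDIM}
A.~Chan, E.~Darp\"o, O.~Iyama, R.~Marczinzik,
\emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras},
arXiv:2012.11927.

\bibitem[CGG]{CGG}
V.~Coll, M.~Gerstenhaber, A.~Giaquinto,
\emph{An explicit deformation formula with noncommuting derivations},
Ring theory 1989, Israel Math. Conf. Proc. \textbf{1} (1989).

\bibitem[DI]{DI}
P.~Deligne, L.~Illusie,
\emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham},
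Invent. Math. \textbf{89} (1987).

\bibitem[Du]{Dugas}
A.~Dugas,
\emph{Periodic resolutions and self-injective algebras of finite type},
J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[En]{Enomoto}
H.~Enomoto,
\emph{A counterexample to the periodicity conjecture for finite-dimensional algebras},
arXiv:2609.09732.

\bibitem[ES]{ES}
K.~Erdmann, A.~Skowro\'nski,
\emph{The periodicity conjecture for blocks of group algebras},
Colloq. Math. \textbf{138} (2015).

\bibitem[Ge]{Getzler}
E.~Getzler,
\emph{Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology},
Israel Math. Conf. Proc. \textbf{7} (1993).

\bibitem[GG]{GG}
R.~Gordon, E.~L. Green,
\emph{Graded Artin algebras},
J. Algebra \textbf{76} (1982).

\bibitem[GSS]{GSS}
E.~L. Green, N.~Snashall, {\O}.~Solberg,
\emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type},
Proc. Amer. Math. Soc. \textbf{131} (2003).

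\bibitem[HI]{HI}
M.~Herschend, O.~Iyama,
\emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras},
Bull. Lond. Math. Soc. \textbf{43} (2011).

\bibitem[Ka]{Kaledin}
D.~Kaledin,
\emph{Spectral sequences for cyclic homology},
Algebra, geometry, and physics in the 21st century, Progr. Math. \textbf{324} (2017).

\bibitem[KKP]{KKP}
L.~Katzarkov, M.~Kontsevich, T.~Pantev,
\emph{Hodge theoretic aspects of mirror symmetry},
Proc. Sympos. Pure Math. \textbf{78} (2008).

\bibitem[Ke]{Keller}
B.~Keller,
\emph{Invariance and localization for cyclic homology of DG algebras},
J. Pure Appl. Algebra \textbf{123} (1998).

\bibitem[KMN]{KMN}
A.~Krause, J.~McCandless, T.~Nikolaus,
\emph{Polygonic spectra and TR with coefficients},
arXiv:2302.07686.

\bibitem[La]{Lawson}
T.~Lawson,
\emph{Unwinding the relative Tate diagonal},
J. Topol. \textbf{14} (2021).

\bibitem[LT]{LT}
R.~Lipshitz, D.~Treumann,
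\emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double branched covers},
J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[Ma]{Mathew}
A.~Mathew,
\emph{Kaledin's degeneration theorem and topological Hochschild homology},
Geom. Topol. \textbf{24} (2020); arXiv:1710.09045.

\bibitem[NS]{NS}
T.~Nikolaus, P.~Scholze,
\emph{On topological cyclic homology},
Acta Math. \textbf{221} (2018).

\bibitem[PVV]{PVV}
A.~Petrov, D.~Vaintrob, V.~Vologodsky,
\emph{The Gauss--Manin connection on the periodic cyclic homology},
arXiv:1711.02802.

\end{thebibliography}

\end{document}
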